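\documentclass[10pt,twocolumn,aps,prl]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\vv}[1]{\mathbf{#1}}

\begin{document}

\title{Axial confinement limits of classical and entangled two-photon absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We theoretically determine how tightly two-photon absorption can be confined along the optical axis, for vector fields and any focusing half-angle below $90^\circ$. We first characterize all Z-scan profiles that entangled photon pairs can produce. The smallest fraction of the absorption left outside a slab of thickness $L$ falls exponentially with $L$, and no other state of light does better. We then prove that every monochromatic classical beam leaves a fraction at least of order $1/L$, with an explicit constant that is within a factor of two of the optimum for thick slabs in the paraxial limit. A power-law bound persists for shaped pulses. The reported similarity between classical and entangled Z-scans is therefore a property of particular sources. A down-converted beam sent through a smooth annular mask already has a profile that decays faster than any power.
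\end{abstract}

\maketitle

\paragraph{Introduction ---}
Two-photon microscopy owes its depth sectioning to the decay of the excitation away from the focus~\cite{denk}. This decay is slow. The signal from a plane at distance $z$ falls only as $z^{-2}$, and the accumulated out-of-focus fluorescence ultimately limits the imaging depth~\cite{theer}. Entangled two-photon absorption (ETPA) has mostly been studied for a different reason, its linear dependence on the photon flux. In a thin sample, the rates of classical two-photon absorption (TPA) and of ETPA are usually written as~\cite{fei,tabakaev}
\begin{equation}
R_\text{TPA}\propto\frac{\delta\,R_{laser}^2}{A},\qquad
R_\text{ETPA}\propto\frac{\delta\,R_{pair}}{A_eT},
\label{eq:rates}
\end{equation}
where $\delta$ is the TPA cross-section, $R_{laser}$ and $R_{pair}$ are the incident photon and pair rates, $A$ is the beam area, and $A_e$ and $T$ are the entanglement area and time.

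These areas are probed by a Z-scan~\cite{sheik}, in which the sample is moved through the focus. Tabakaev \emph{et al.}~\cite{tabakaev} argued that $A_e=A$ for a focused beam. From a fluorescence Z-scan of Rhodamine 6G they concluded that ETPA depends on the beam size much as TPA does. Other work treats particular states produced by spontaneous parametric down-conversion (SPDC). Nasr \emph{et al.}~\cite{nasr} found that imaged pairs excite a region about as long as the crystal, Schlawin~\cite{schlawin} derived thin-sample cross-sections for Gaussian pair amplitudes, and Millar \emph{et al.}~\cite{millar} recently demonstrated optical sectioning with coincidence detection. Classical confinement has meanwhile been improved by pupil filters~\cite{ibanez}, beam optimization~\cite{kaminer} and temporal focusing~\cite{oron}. To our knowledge, neither the best confinement allowed for quantum light nor a limit valid for all classical beams has been established.

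In this letter, we derive both and show that they are exponentially far apart. We then identify the property of a pair source that decides whether its Z-scan has a classical tail. We close with the consequences for microscopy and for tests of ETPA.

\paragraph{Set-up ---}
Light of wavenumber $k$ is focused into a homogeneous, weakly absorbing medium within a cone of half-angle $\theta<\pi/2$. Until stated otherwise it is monochromatic, and
\begin{equation}
\vv E(\vv r)=\int_\Gamma \vv f(\vv k)\,e^{i\vv k\cdot\vv r}\,d^2k,\qquad \vv f(\vv k)\perp\vv k .
\end{equation}
Here $\Gamma$ is the cap $|\vv k|=k$, $k_z\ge k\cos\theta$, and $d^2k$ is its surface element. The square-integrable amplitude $\vv f$ includes any aberration, mask or polarization pattern. For quantum light it becomes an annihilation operator. We call light classical if it is a statistical mixture of coherent states.

Randomly oriented molecules absorb at the local rate~\cite{monson}
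\begin{equation}
p(\vv r)=\alpha|\vv E|^4+\beta|\vv E\cdot\vv E|^2 ,
\label{eq:p}
\end{equation}
averaged in normal order. This is a non-negative quadratic form in the symmetric tensor $\vv E\otimes\vv E$. We assume that the responses $\alpha$ to circular and $\alpha+\beta$ to linear polarization are both non-zero, and denote by $\chi\ge1$ the ratio of the larger to the smaller. The Z-scan profile and the out-of-focus fraction are
\begin{equation}
S(z)=\int p\,dx\,dy,\qquad
\varepsilon(L)=\frac{\int_{|z|>L/2}S\,dz}{\int S\,dz}.
\end{equation}
The position of the slab is arbitrary. By Eq.~\eqref{eq:rates}, $S$ plays the role of $1/A$ for a laser and of $1/A_e$ for pairs.

We use one result from signal theory~\cite{slepian}. If the spectrum of a square-integrable function lies in an interval of length $W$, the fraction of its squared norm inside an interval of length $L$ is at most $\lambda_0(c)$, where $c=WL/4$. This is the largest prolate spheroidal eigenvalue, and the bound is attained. It satisfies~\cite{slepian,fuchs}
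\begin{equation}
\lambda_0(c)\le\frac{2c}{\pi},\qquad
1-\lambda_0(c)\sim4\sqrt{\pi c}\,e^{-2c}\quad(c\to\infty).
\label{eq:prolate}
\end{equation}

\paragraph{Photon-pair Z-scan ---}
A pair is described by a $3\times3$ polarization matrix $\psi(\vv k_+,\vv k_-)$. It is transposed when the photons are exchanged, and obeys $P_+\psi P_-=\psi$, where $P_\pm$ projects transversely to $\vv k_\pm$. Up to a constant, the rate follows from Eq.~\eqref{eq:p} on replacing $\vv E\otimes\vv E$ by
\begin{align}
\Psi(\vv r)&=\iint\psi\,e^{i(\vv k_++\vv k_-)\cdot\vv r}\,d^2k_+d^2k_-\nonumber\\
&=\int F(\vv K)\,e^{i\vv K\cdot\vv r}\,d^3K .
\label{eq:Psi}
\end{align}
To find $F$, write $\vv k_\pm=\vv K/2\pm\vv d$. The vector $\vv d$ lies on the circle $\vv d\perp\vv K$, $d^2=k^2-K^2/4$, with azimuth $\varphi$. Since $d^2k_+d^2k_-=(k^2/K)\,d^3K\,d\varphi$,
\begin{equation}
F(\vv K)=\frac{k^2}{K}\int\psi(\vv k_+,\vv k_-)\,d\varphi ,
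\label{eq:F}
\end{equation}
integrated over the arcs on which both photons lie in $\Gamma$. The Cauchy--Schwarz inequality gives
\begin{equation}
\int\|F\|^2d^3K\le\frac{\pi k}{\cos\theta}\,\|\psi\|^2 ,
\label{eq:finite}
\end{equation}
as in the sharp Fourier restriction estimates of Foschi~\cite{foschi}. The total absorption is thus finite, also for a coherent beam, where $\psi=\vv f\otimes\vv f$.

The total wavevector is restricted to the solid cap
\begin{equation}
\mathcal K=\{\vv K:\ K\le2k,\ K_z\ge2k\cos\theta\},
\end{equation}
whose axial extent is $W=2k(1-\cos\theta)$. For any state with a finite second moment of the photon number, all matrix elements of $\vv E\otimes\vv E$ have their spectrum in $\mathcal K$. Hence $p$ is a sum of squared moduli of functions with axial bandwidth $W$. It follows that the spectrum of $S$ lies in $[-W,W]$ and that $\varepsilon\ge1-\lambda_0(WL/4)$.

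We now show that pairs obey no further constraint. For $\vv K$ in the interior of $\mathcal K$, define a map on symmetric matrices $B$ by
\begin{equation}
G(\vv K)B=\frac{k^2}{K}\int P_+BP_-\,d\varphi .
\end{equation}
The arcs are invariant under $\vv d\to-\vv d$, so the result is symmetric. They also contain an open interval of $\varphi$, because a vector $\vv d$ with $d_z=0$ places both photons strictly inside $\Gamma$.

The map is positive definite. Indeed, $\langle B,GB\rangle$ is proportional to $\int\|P_+BP_-\|^2d\varphi$, so suppose that $P_+BP_-=0$ along the arcs. Write $\vv k_\pm=k(\cos\gamma\,\hat{\vv K}\pm\sin\gamma\,\hat{\vv d})$, with $0<\gamma<\pi/2$. The polarizations transverse to $\vv k_\pm$ are spanned by
\begin{equation}
\vv n=\hat{\vv K}\times\hat{\vv d},\qquad
\vv e_\pm=\cos\gamma\,\hat{\vv d}\mp\sin\gamma\,\hat{\vv K}.
\end{equation}
Since $\vv n\cdot B\vv n=0$ for an interval of directions $\vv n$, the block of $B$ perpendicular to $\vv K$ vanishes. Then $\vv n\cdot B\vv e_-=\sin\gamma\;\vv n\cdot B\hat{\vv K}=0$ removes the mixed block. Finally $\vv e_+\cdot B\vv e_-=-\sin^2\!\gamma\;\hat{\vv K}\cdot B\hat{\vv K}=0$, so $B=0$.

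As $G$ is continuous, its inverse is bounded on compact subsets of the interior of $\mathcal K$. For any square-integrable $h$ supported in such a set, and $B_0=\hat{\vv x}\otimes\hat{\vv x}$, the amplitude
\begin{equation}
\psi(\vv k_+,\vv k_-)=h(\vv K)\,P_+\big[G(\vv K)^{-1}B_0\big]P_-
\label{eq:state}
\end{equation}
is therefore a normalizable pair state. It has $F=hB_0$, so that
\begin{equation}
p(\vv r)\propto\Big|\int h(\vv K)\,e^{i\vv K\cdot\vv r}d^3K\Big|^2 .
\end{equation}
Pairs can thus write any such band-limited pattern in three dimensions, much as they write lateral patterns in quantum lithography~\cite{boto}.

Let $\vv Q$ be the transverse part of $\vv K$ and choose $h=a(\vv Q)b(K_z)$, with $a$ supported in $Q<Q_0$. The lateral and axial patterns then factorize, and $b$ can be chosen freely inside an interval of length
\begin{equation}
W'=\sqrt{4k^2-Q_0^2}-2k\cos\theta ,
\end{equation}
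which tends to $W$ as $Q_0\to0$. Every non-negative integrable function with spectrum in $[-W,W]$ is the squared modulus of a function with spectrum in an interval of length $W$~\cite{boas}. Up to arbitrarily small errors in the integral norm, these functions are therefore \emph{exactly} the possible Z-scan profiles of ETPA.

Letting $b$ approach the prolate spectrum, familiar from apodization~\cite{apod}, gives our first main result,
\begin{equation}
\inf_{\text{pairs}}\varepsilon=\inf_{\text{all states}}\varepsilon=1-\lambda_0(WL/4).
\label{eq:quantum}
\end{equation}
For thick slabs this is $2\sqrt{\pi WL}\,e^{-WL/2}$. The limit $Q_0\to0$ corresponds to wide-field illumination, but point scanning is also possible. The choice $Q_0=k\sin\theta$ allows the lateral spot of a diffraction-limited one-photon focus and retains $W'\ge3W/4$.

This confinement does not require a vanishing signal. In the paraxial limit, for small $Q_0$ and $b$ supported away from the ends of its interval, the arcs are full circles and the state~\eqref{eq:state} is constant on them. It then saturates the Cauchy--Schwarz step in Eq.~\eqref{eq:finite}, as do two photons in one Gaussian mode~\cite{foschi}. The two states have the same total absorption per pair.

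\paragraph{Classical Z-scan ---}
Our second main result is that all classical light obeys
\begin{equation}
\varepsilon(L)\ge\Big(1+\frac{2\chi}{\pi}\,kL\,\theta\tan\theta\Big)^{-1}
\label{eq:classical}
\end{equation}
for every $L$. To prove it, we take one realization of the field, with intensity $I=|\vv E|^2$ and Fourier transform $\tilde I(\vv K)=\int Ie^{-i\vv K\cdot\vv r}d^3r$. We show that the low spatial frequencies of $I$ cannot be confined to the slab, and then that they carry a definite share of $\int I^2$.

The spectrum of $I$ consists of differences of two wavevectors in $\Gamma$. The slope of $k_z$ across the aperture is at most $\tan\theta$, so $\tilde I$ vanishes unless $|K_z|\le Q\tan\theta$. By Eq.~\eqref{eq:prolate}, the transverse Fourier component $\vv Q$ of $I$ has at most a fraction $Q/\eta$ of its squared norm in the slab, where $\eta=\pi/(L\tan\theta)$. With $w(u)=\max(1-u/\eta,0)$, Parseval's identity and $Q\le K$ give
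\begin{equation}
\int_{|z|>L/2}I^2\,d^3r\ \ge\ J\equiv\int w(K)\,|\tilde I|^2\frac{d^3K}{(2\pi)^3}.
\label{eq:J}
\end{equation}

Next we regroup the four fields in $I^2$. For any displacement $\vv X$ and $\vv r_\pm=\vv r\pm\vv X/2$, a classical field satisfies
\begin{equation}
I(\vv r_+)I(\vv r_-)=\|\vv E(\vv r_+)\otimes\vv E^*(\vv r_-)\|^2 .
\label{eq:regroup}
\end{equation}
Write the two wavevectors on the right as $\vv m\pm\vv D/2$. At fixed $\vv D$, their mean $\vv m(s)$ runs along a circle of radius $\rho=\sqrt{k^2-D^2/4}$, with arc length $s$. Then
\begin{gather}
\vv E(\vv r_+)\otimes\vv E^*(\vv r_-)=\iint g_{\vv D}(s)\,e^{i\vv m\cdot\vv X+i\vv D\cdot\vv r}\,ds\,d^3D,\nonumber\\
g_{\vv D}(s)=\frac{k^2}{D\rho}\,\vv f(\vv m+\vv D/2)\otimes\vv f^*(\vv m-\vv D/2).
\end{gather}
Integrating Eq.~\eqref{eq:regroup} over $\vv r$ yields
\begin{multline}
\int|\tilde I|^2e^{i\vv K\cdot\vv X}\frac{d^3K}{(2\pi)^3}=(2\pi)^3\!\int\! d^3D\iint ds\,ds'\\
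\times\langle g_{\vv D}(s'),g_{\vv D}(s)\rangle\,e^{i(\vv m-\vv m')\cdot\vv X},
\label{eq:measures}
\end{multline}
where $\vv m'=\vv m(s')$. The right side converges absolutely, by Eq.~\eqref{eq:finite} for the scalar amplitude $|\vv f|$. Two finite measures with the same Fourier transform coincide, so we may replace the exponentials by $w(K)$ and $w(|\vv m-\vv m'|)$. Thus
\begin{gather}
J=(2\pi)^3\int j_{\vv D}\,d^3D,\nonumber\\
j_{\vv D}=\iint v(|s-s'|)\,\langle g_{\vv D}(s'),g_{\vv D}(s)\rangle\,ds\,ds',
\label{eq:jD}
\end{gather}
with $v(u)=w\big(2\rho\sin(u/2\rho)\big)$.

The vector $\vv m$ lies in the focusing cone, because the cone is convex. It also lies in a plane through the apex, and such a plane cuts the cone in an angle of at most $2\theta$. Hence $g_{\vv D}$ is supported on an arc of length at most $2\theta\rho$, which is less than $\pi\rho$ and at most $\ell=2k\theta$.

On $[0,\pi\rho]$ the function $v$ is convex and non-increasing, with $v(0)=1$ and $v'(0)=-1/\eta$. Continued as a constant, it is a mixture of triangles~\cite{polya},
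\begin{equation}
v(u)=\int\max(1-u/t,0)\,d\mu(t),\qquad\int\frac{d\mu(t)}{t}=\frac1\eta ,
\end{equation}
where $\mu$ is a probability measure on $(0,\infty]$. A triangle of width $t$ is $1/t$ times the overlap of the intervals $[s,s+t]$ and $[s',s'+t]$. Its contribution to $j_{\vv D}$ is therefore $t^{-1}\int\|H(y)\|^2dy$, with $H(y)=\int_{y-t}^{y}g_{\vv D}\,ds$. The function $H$ is supported on a length at most $\ell+t$ and has integral $t\int g_{\vv D}\,ds$. By Cauchy--Schwarz,
\begin{equation}
\frac1t\int\|H\|^2dy\ge\frac{1}{1+\ell/t}\,\Big\|\int g_{\vv D}\,ds\Big\|^2 ,
\label{eq:box}
\end{equation}
and the case $t=\infty$ is an equality. This step is in the spirit of Wiener's local-to-global argument for positive-definite functions~\cite{shapiro}.

The prefactor is convex in $1/t$, so Jensen's inequality gives $j_{\vv D}\ge(1+\ell/\eta)^{-1}\|\int g_{\vv D}\,ds\|^2$. Integrating over $\vv D$ and using Eq.~\eqref{eq:measures} at $\vv X=0$, we obtain $J\ge(1+\ell/\eta)^{-1}\int I^2d^3r$. Together with Eq.~\eqref{eq:J}, this reads
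\begin{equation}
\int_{|z|<L/2}I^2\,d^3r\le\frac{\ell}{\eta}\int_{|z|>L/2}I^2\,d^3r .
\label{eq:inout}
\end{equation}
The ratio $p/I^2$ lies between $\alpha$ and $\alpha+\beta$, so the same inequality holds for $p$ with an extra factor $\chi$. Being linear in $p$, it survives any statistical mixing. Since $\ell/\eta=2kL\theta\tan\theta/\pi$, this proves Eq.~\eqref{eq:classical}.

For molecules that respond along a single axis $\vv u$, the rate is the orientational average of $|\vv u\cdot\vv E|^4$. Equation~\eqref{eq:inout} applies to each scalar field $\vv u\cdot\vv E$, so Eq.~\eqref{eq:classical} then holds with $\chi$ replaced by 1.

\paragraph{Z-scan tails ---}
The origin of the gap between Eqs.~\eqref{eq:quantum} and \eqref{eq:classical} is visible far from the focus. Let $\psi$ be smooth and vanish near the rim of the aperture. For $z>0$, the phase in Eq.~\eqref{eq:Psi} is stationary only at $\vv k_+=\vv k_-=k\hat{\vv r}$, and
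\begin{equation}
\Psi(\vv r)=-\Big(\frac{2\pi k}{r}\Big)^2e^{2ikr}\,\psi(k\hat{\vv r},k\hat{\vv r})+O(r^{-3})
\end{equation}
uniformly in direction. The case $z<0$ is analogous. Integration over a plane gives
\begin{equation}
S(z)=\frac{(2\pi k)^4}{z^2}\int p_\parallel(\vv k)\cos\vartheta\,d\Omega+O(|z|^{-3}).
\label{eq:tail}
\end{equation}
Here $\vartheta$ and $\Omega$ are the polar and solid angles of $\vv k$, and $p_\parallel$ is the quadratic form~\eqref{eq:p} evaluated on $\psi(\vv k,\vv k)$. The $z^{-2}$ tail is thus produced only by photons that travel in the \emph{same direction}. Classical light always contains them, as $\|\psi(\vv k,\vv k)\|=|\vv f(\vv k)|^2$. So do pairs occupying a single spatial mode, for which $A_e=A$ holds exactly, and collinear SPDC beams. Both have the classical tail, in line with the conclusion of Ref.~\cite{tabakaev}.

Equation~\eqref{eq:tail} also shows that the $1/L$ scaling in Eq.~\eqref{eq:classical} is attained. To test the constant, take $p=I^2$ and a uniformly filled paraxial pupil, $|\vv f|=1$, as a limit of smooth pupils. The tail is $(2\pi k)^4\pi\theta^2/z^2$. In the integral of $\|F\|^2$, two diameters of the circle in Eq.~\eqref{eq:F} form a rectangle. Integrating over its orientation gives $\int S\,dz=(2\pi)^3\pi kV$, where $V$ is the volume of all $(x,x',y,y')$ for which the rectangle $\{x,x'\}\times\{y,y'\}$ fits in a disc of radius $k\theta$. In terms of $X=\max(|x|,|x'|)$ and $Y=\max(|y|,|y'|)$, this is the integral of $64XY$ over a quarter disc, so $V=8(k\theta)^4$. Therefore $\varepsilon\sim\pi/(k\theta^2L)$ for large $L$, just twice the lower bound.

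An ordinary SPDC source can be freed of parallel photons. Let the pump have a smooth angular spectrum confined to transverse wavevectors below $Q_0$, measured in the sample, so that the transverse wavevectors of a pair obey $|\vv q_++\vv q_-|<Q_0$. Insert a smooth annular pupil mask that vanishes for $q\le Q_0$ and near the rim. Two transmitted parallel photons would have $|\vv q_++\vv q_-|\ge2Q_0$, which the pump forbids. The phase in Eq.~\eqref{eq:Psi} then has no stationary point on the compact support of $\psi$. Repeated integration by parts gives $\Psi=O(r^{-n})$, and hence
\begin{equation}
\varepsilon(L)=O(L^{-n})\quad\text{for every }n .
\label{eq:fast}
\end{equation}
This holds for any smooth phase-matching function and any smooth aberration. The argument applies uniformly to photons of unequal frequencies, so it covers broadband pairs in a finite spectral window.

\paragraph{Pulses and multiple pairs ---}
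Pulse shaping does not let classical light reach Eq.~\eqref{eq:fast}. Consider pulses with $q\le\kappa$ and frequencies in an interval $\Delta\omega$. Over this range, let $\theta<\pi/2$ be the largest propagation angle and $\tau$ the spread of $\partial k_z/\partial\omega$. We assume that the absorber responds uniformly over the band, so that its yield is the time integral of Eq.~\eqref{eq:p}.

The component of $I$ with transverse wavevector $\vv Q$ and frequency $\nu$ now has an axial bandwidth of at most $2Q\tan\theta+\tau|\nu|$. With $\eta'=2\pi/(\tau L)$, the weight in Eq.~\eqref{eq:J} may be taken as
\begin{equation}
\max\big(1-|Q_x|/\eta-|Q_y|/\eta-|\nu|/\eta',\,0\big).
\end{equation}
By the inequality of arithmetic and geometric means, this is at least a product of three triangles with widths $\eta/3$, $\eta/3$ and $\eta'/3$. We apply Eq.~\eqref{eq:regroup} in each plane $z$, with time as the third coordinate. The mean variable $\vv m$ then ranges over a box with sides $2\kappa$, $2\kappa$ and $\Delta\omega$. Using Eq.~\eqref{eq:box} along each side and integrating over $z$ gives
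\begin{equation}
\varepsilon\ge\frac1\chi\Big(1+\frac{6\kappa L\tan\theta}{\pi}\Big)^{-2}\Big(1+\frac{3\tau\Delta\omega L}{2\pi}\Big)^{-1}.
\label{eq:pulses}
\end{equation}
This covers temporal focusing and every other space-time shaping of classical pulses. We do not claim that its exponent is optimal.

A real source also emits more than one pair. For a single temporal mode, expand a normalized pair state as $\psi=\sum_jc_j\vv f_j\otimes\vv f_j$, with orthonormal modes and $c_j\ge0$. Squeeze mode $j$ by $r_j$, chosen such that $\sinh r_j\cosh r_j=\xi c_j$. The mean photon number obeys $\bar n=\sum_j\sinh^2r_j\le\xi^2$.

By the Gaussian moment theorem, the rate consists of the pair pattern with amplitude $\xi\Psi$ and an accidental term. The latter is at most a constant times $\bar I^2$, where $\bar I$ is the mean intensity. Minkowski's inequality and Eq.~\eqref{eq:finite} bound $\int\bar I^2d^3r$ by a constant times $\bar n^2$. Consequently
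\begin{equation}
\varepsilon\le\varepsilon_\psi+C_\psi\,\bar n ,
\end{equation}
where $\varepsilon_\psi$ is the value for an isolated pair and $C_\psi$ is independent of $L$ and $\bar n$. Squeezed vacuum therefore approaches Eq.~\eqref{eq:quantum} at low flux. Uniform loss rescales both contributions equally and leaves $\varepsilon$ unchanged.

\section{Discussion}

Equations~\eqref{eq:quantum} and \eqref{eq:classical} replace the comparison of particular beams with limits that hold for all of them. As an example, take the 1064\,nm wavelength and the numerical aperture of 0.7 used in Ref.~\cite{tabakaev}, with a refractive index of 1.36 for ethanol. Then $\theta\approx0.54$ and $W\approx2.3\,\mu\text{m}^{-1}$. For single-axis molecules, every monochromatic classical beam leaves at least 7.9\% of the absorption outside a 7\,$\mu$m slab, and 4.1\% outside a 14\,$\mu$m slab. The known prolate eigenvalues~\cite{slepian,fuchs} give about $4\times10^{-3}$ and $2\times10^{-6}$ for optimal pairs. These pairs form a wide beam, so the confinement comes from the variation of $A_e$ and not of $A$. The product of ETPA cross-section and beam area proposed in Ref.~\cite{tabakaev} is thus a suitable figure of merit for a single spatial mode, but not in general.

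The classical bounds also provide a signature of ETPA. A signal that is linear in pump power and quadratic under attenuation excludes one-photon artifacts. It is, however, reproduced by a classical train of identical pulses whose repetition rate follows the pump power. No classical light within our assumptions can violate Eq.~\eqref{eq:classical}, or Eq.~\eqref{eq:pulses} for pulses, whatever its statistics. The test needs no absolute cross-section, but it does need depth-independent collection and a scan that contains the tails. It certifies non-classical light rather than entanglement between modes, since two single photons in smooth beams with separated angular spectra also obey Eq.~\eqref{eq:fast}.

Our results leave out scattering. The classical bounds also do not cover absorbers that select only some frequency pairs, such as a narrow two-photon line or a two-color scheme~\cite{lindek}. Nor do we address the size of molecular ETPA signals, which remains disputed~\cite{parzuchowski,teich}. The predictions can be tested independently of that question, because $S(z)$ is the plane-integrated rate at which two photons arrive at the same point. It is accessible by position-resolved coincidence counting at low numerical aperture, where the annular-mask source offers a direct first experiment.

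\end{document}
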